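\documentclass[11pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb}

\newcommand{\nit}{\noindent}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ka}{\mathrm{Ka}}
\newcommand{\Bad}{\mathrm{Bad}}
\newcommand{\vt}{\vartheta}
\newcommand{\tW}{\widetilde W}
\newcommand{\qed}{\hfill$\square$\medskip}
\newcommand{\pf}{\noindent{\bf Proof}: }

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title{\Large\bf Bending law for turbulent flame speeds\\ of the viscous G-equation in chaotic flows}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The viscous G-equation models a premixed flame with laminar speed $s_l$ and diffusivity $d$ in a flow of intensity $A$. Its turbulent flame speed $\bar H$ is known to stay bounded in the steady cellular flow and to grow linearly in steady shear flows. We determine $\bar H$ up to constant factors, for all values of the three parameters, in spatially periodic, statistically homogeneous, incompressible flows that renew randomly in time. In every dimension $n\ge2$, if the flow preserves no fixed subspace, then
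$$
\bar H\asymp s_l+\frac{A}{\sqrt{1+\Ka}},\qquad \Ka=\frac{Ad}{s_l^2}.
$$
Thus linear growth bends into Damk\"ohler's square root law when the Karlovitz number $\Ka$ is of order one, and there is no logarithmic correction in either regime. The law holds in randomly shifted cellular and ABC flows, and in solutions of the randomly kicked two dimensional Navier--Stokes equations at any fixed viscosity. In renewing shear flows it is replaced by $\bar H\asymp s_l+s_l\sqrt{A/(d+s_l)}$.
\end{abstract}

\nit{\bf Key Words}: viscous G-equation, bending effect, Damk\"ohler's laws, renewing flows, Navier--Stokes equations, Lyapunov exponent.

\medskip
\nit{\bf AMS Subject Classification}: 35F21, 76F25, 76M50, 80A25, 37H15.

\section{Introduction}

A thin premixed flame is carried by the fluid and burns into the fresh mixture at a laminar speed $s_l$. Write the flame as a level set of a function $G$, and allow for a diffusivity $d>0$ of thermal or numerical origin. The result is the viscous G-equation \cite{KAW,ILF,XYR}
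\be\label{Ge}
G_t+AV(x,At)\cdot DG+s_l|DG|=d\Delta G,\qquad G(x,0)=P\cdot x .
\ee
Here $P$ is a unit vector, and $V$ is incompressible and periodic in $x$. The flow has intensity $A$, and its eddies turn over in time $1/A$. The turbulent flame speed is
\be\label{speed}
\bar H=-\lim_{t\to\infty}\frac{G(x,t)}t=\lim_{t\to\infty}\frac{s_l}{t}\int_0^t\!\!\int_{\T^n}|DG|,
\ee
that is, $s_l$ times the mean area of the wrinkled front.

Measured flame speeds grow about linearly in $A$ at first and more slowly afterwards. Explaining this \emph{bending effect} is a long-standing problem of combustion theory \cite{R,XYR}. The classical picture is due to Damk\"ohler \cite{Da}. He predicted $\bar H\sim A$ for thin flames. For thick flames he predicted $\bar H\sim s_l\sqrt{D_T/d}$, where $D_T\sim A$ is the eddy diffusivity. Peters \cite{Pe} interpolated between the two laws by a closure of the G-equation. In a flow with one length scale, they cross when the Karlovitz number $\Ka=Ad/s_l^2$ is of order one.

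The growth laws proved for steady flows look different. In the cellular flow the inviscid speed has order $A/\log A$ \cite{XY13}. With diffusion it is at most $O(\sqrt{\log A})$. This was shown by Nolen, Xin and Yu \cite{NXY} for large $d$, and by Liu, Xin and Yu \cite{LXY} for every $d>0$. The published version of \cite{LXY} improves the bound to $O(1)$. Growth is linear in steady shear flows \cite{LXY}, and in the ABC flow when $d=0$ \cite{XYZ}.

For more general flows, existence of the inviscid speed and criteria for $\bar H>s_l$ are known \cite{XY10,CNS,CS,BIN,Bu}. The effect of unsteadiness on the size of the speed has been studied by computation and scaling arguments \cite{De,CCV,LXY13}. Nolen and Xin \cite{NX} proved bounds for KPP fronts in temporally random shear flows. We know of no earlier proof of the transition between Damk\"ohler's two laws for (\ref{Ge}).

The question addressed here is how $\bar H$ depends jointly on $A$, $d$ and $s_l$ when the flow is chaotic. We consider flows that start afresh at a sequence of random times. Our main result, Theorem \ref{main}, is that if such a flow preserves no fixed subspace, then
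\be\label{law}
c\Big(s_l+\frac{A}{\sqrt{1+\Ka}}\Big)\le\bar H\le C\Big(s_l+\frac{A}{\sqrt{1+\Ka}}\Big)
\quad\text{for all } A,\,d,\,s_l>0 .
\ee
The constants depend only on the law of $V$. For $d\ll s_l$ the speed is therefore of order $A$ in the range $s_l\le A\le s_l^2/d$, and of order $s_l\sqrt{A/d}$ beyond it. In particular the saturation found in \cite{LXY} disappears when the cellular flow is shifted at random times.

The rest of the paper is arranged as follows. In section 2 we state the theorem and prove the existence of $\bar H$ and the upper bound. The tool is the control formula for $G$, together with a standard entropy inequality \cite{BD}.

Section 3 contains the lower bound, which is the main difficulty. Energy identities control $DG$ in $L^2$, whereas (\ref{speed}) asks for a lower bound in $L^1$. We construct a control instead. As in the targeting of chaotic orbits \cite{SOGY}, it applies small pushes which the flow amplifies. A push becomes visible only after about $\log(A/d)$ turnovers, so many pushes must be in progress at once, and each is no larger than the noise. Our controller reads the future of the flow only up to an increasing sequence of stopping times. The unread part then contributes nothing on average, and the gains of the pushes add up exactly. A linearization in the manner of Pesin theory \cite{Ru} shows that a positive fraction of the pushes gain the full amount.

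In section 4 we verify the hypotheses for randomly shifted cellular and ABC flows and for the randomly kicked Navier--Stokes equations. Section 5 gives the law for renewing shear flows, which shows that the subspace condition cannot be dropped. Conclusions are in section 6. The appendix derives the random matrix estimates of section 3 from Furstenberg's theorem \cite{Fu}, whose use for fluid flows follows \cite{BBP,BCG}.

\section{Square Root Upper Bound in Renewing Flows}

Let $n\ge2$ and $\T^n=\R^n/\mathbb Z^n$. A \emph{block} is a pair $(\vt,v)$, where $\vt>0$ and $v:[0,\vt]\to C^2(\T^n;\R^n)$ is piecewise continuous. Let $\phi:\R^n\to\R^n$ be its flow map from time $0$ to time $\vt$, and put
$$
K=\exp\Big(\int_0^\vt(1+\|v(t)\|_{C^1})\,dt\Big)+\sup_t\|v(t)\|_{C^2}+\frac1\vt .
$$
A \emph{renewing flow} consists of independent copies $(\vt_j,v_j)$, $j\ge0$, of a random block:
$$
V(x,t)=v_j(x,t-S_j)\quad\text{for } S_j\le t<S_{j+1},\qquad S_j=\vt_0+\dots+\vt_{j-1}.
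$$
We use three hypotheses.

\begin{itemize}
\item[(H1)] At each time $v$ is divergence free and has zero spatial mean. The law of the block is invariant under spatial translations.
\item[(H2)] $\E K^p<\infty$ for some $p>0$.
\item[(H3)] No fixed subspace $\{0\}\ne F\ne\R^n$ satisfies, almost surely, $D\phi(x)F=F$ for all $x$.
\end{itemize}

\begin{theo}\label{main}
Assume (H1) and (H2). Let $A,d,s_l>0$ and $|P|=1$, and let $G$ solve (\ref{Ge}).

(i) There is a deterministic $\bar H$ such that almost surely $(P\cdot x-G(x,t))/t\to\bar H$ uniformly in $x$. It satisfies (\ref{speed}) and
$$
s_l\le\bar H\le s_l+\frac{CA}{\sqrt{1+\Ka}} .
$$

(ii) If (H3) also holds, then $\bar H\ge c\,\big(s_l+A/\sqrt{1+\Ka}\big)$.
\end{theo}

Unless stated otherwise, $c$ and $C$ are positive constants that depend only on the law of the block. Rescale time by $A$ and set
$$
s=\frac{s_l}A,\qquad \kappa=\frac dA,\qquad \ell=\sqrt{2\kappa},\qquad
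\theta=\frac s\ell=\frac1{\sqrt{2\Ka}},\qquad \lambda=\frac{\bar H}A .
$$
The periodic function $u=P\cdot x-G$ then solves
\be\label{ueq}
u_t+V\cdot Du-\kappa\Delta u=s|P-Du|+V\cdot P,\qquad u(\cdot,0)=0,
\ee
and the law to be proved is $\lambda\asymp s+\min(1,\theta)$. We begin with existence.

\begin{lem}\label{exist}
Almost surely $u(\cdot,t)/t$ converges uniformly to a constant $\lambda\ge s$, which is nondecreasing in $s$. With $a_N=\E u(0,S_N)$,
\be\label{subadd}
\lambda\,\E\vt=\lim_{N\to\infty}\frac{a_N}N=\sup_N\frac{a_N}N=\inf_N\frac1N\,\E\max u(\cdot,S_N).
\ee
\end{lem}

\pf Write $s|P-Du|=\alpha\cdot(P-Du)$ with $|\alpha|\le s$. Then (\ref{ueq}) is a linear equation with drift $V+\alpha$ and source $(V+\alpha)\cdot P$. During block $j$ the source contributes at most $(1+s)\log K_j$ in the maximum norm.

Fix $K_*$ with $\Prob(K\le K_*)>0$. If $K_j\le K_*$, Aronson's lower bound for the fundamental solution \cite{Ar} shows that the homogeneous equation contracts oscillations over block $j$ by a factor less than one, depending only on $\kappa$, $s$, $n$ and $K_*$. Hence $\E\,\mathrm{osc}\,u(\cdot,S_N)$ is bounded in $N$.

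By comparison, $\max u(\cdot,S_N)$ is subadditive and $\min u(\cdot,S_N)$ is superadditive. By Kingman's theorem both converge almost surely after division by $N$, and the two limits are the same constant. Since $S_N/N\to\E\vt$ and $N^{-1}\log K_N\to0$, we obtain the convergence of $u/t$, and all of (\ref{subadd}) except the supremum.

Let $u'$ be the solution started from zero at time $S_N$, with coefficient $\alpha'$. Then $u-u'$ is a supersolution of the homogeneous equation with drift $V+\alpha'$. This drift is independent of $u(\cdot,S_N)$, and $\E u(x,S_N)=a_N$ for all $x$. So $a_{N+N'}\ge a_N+a_{N'}$, which gives the supremum.

Finally, $\frac{d}{dt}\int u=s\int|P-Du|\ge s$ gives (\ref{speed}) and $\lambda\ge s$. Monotonicity in $s$ follows by comparison. \qed

The control formula \cite{FS} represents $u(0,S_N)$ by paths of the time reversed flow. The reversed blocks $(\vt,-v(\cdot,\vt-\cdot))$ have the same $K$ and the flow map $\phi^{-1}$, so they satisfy the same hypotheses. In the rest of this section, in section 3 and in the appendix, we use the names $v_j$ and $V$ for the reversed flow and write $P$ for $-P$. Then
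\be\label{control}
a_N=\E\sup_{|\alpha|\le s}\E_W[P\cdot X(S_N)],\qquad dX=(V(X,t)+\alpha)\,dt+\ell\,dW,\quad X(0)=0 .
\ee
Here $W$ is a Brownian motion independent of $V$, and $\E_W$ averages over $W$ only. The control $\alpha$ is adapted to $W$, but it may depend on the whole flow. We build $W$ from independent Brownian motions $W_j$, using $W_j$ on $[0,\vt_j]$ during block $j$.

For a continuous path $w$ on $[0,\vt_j]$ with $w(0)=0$, put $|w|=\max_\sigma|w(\sigma)|$ and
\be\label{phi}
\phi_j(x;w)=Y(\vt_j),\qquad Y(\sigma)=x+\int_0^\sigma v_j(Y(\sigma'),\sigma')\,d\sigma'+\ell w(\sigma).
\ee
With $\delta=|x-x'|+\ell|w-w'|$, Gronwall's inequality gives
\be\label{gron}
\begin{gathered}
|D\phi_j^{\pm1}|\le K_j,\qquad |\phi_j(x;w)-\phi_j(x';w')|\le K_j\delta,\\
|D\phi_j(x;w)-D\phi_j(x';w')|\le K_j^3\delta .
\end{gathered}
\ee
The map $x\mapsto Y(\sigma)$ preserves volume, so the integral in (\ref{phi}) has zero mean in $x$. By translation invariance,
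\be\label{mean}
\E\,\phi_j(x;W_j)=x\quad\text{for every } x.
\ee

For a controlled path, let $\tW=W+\ell^{-1}\int_0^{\cdot}\alpha$, and let $\tW_j$ be its increment path during block $j$. The points $X_j=X(S_j)$ satisfy $X_{j+1}=\phi_j(X_j;\tW_j)$. We call the path \emph{free} if $\alpha=0$. Along the free path, (H1) implies that
\be\label{iid}
\big(\vt_j,\ v_j(X_j+\cdot,\cdot),\ W_j\big),\ j\ge0,\quad\text{are independent and identically distributed.}
\ee
The next lemma compares controlled and free paths. It is the elementary half of the formula of Bou\'e and Dupuis \cite{BD}.

\begin{lem}\label{entropy}
Fix the flow and a control $|\alpha|\le s$. For every bounded measurable functional $\Psi$ of paths on $[0,S_N]$,
$$
\E_W\Psi(\tW)\le\log\E_We^{\Psi(W)}+\tfrac12\theta^2S_N .
$$
\end{lem}

\pf By Girsanov's theorem,
$$
\E_We^{\Psi(W)}=\E_W\exp\Big(\Psi(\tW)-\frac1\ell\int\alpha\cdot dW-\frac1{2\ell^2}\int|\alpha|^2dt\Big).
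$$
Apply Jensen's inequality. \qed

\nit{\bf Proof of Theorem \ref{main}(i)}: Let $\xi_j=\int_{S_j}^{S_{j+1}}P\cdot V(X,t)\,dt$. Then $|\xi_j|\le\log K_j$ and
$$
\E_W[P\cdot X_N]\le sS_N+\E_W\sum_{j<N}\xi_j .
$$
In particular $\lambda\le s+C$. Along the free path the $\xi_j$ are independent copies of a centered variable $\xi$, and $\log\E e^{\mu\xi}\le C\mu^2$ for $0<\mu\le p/2$. Apply Lemma \ref{entropy} to $\mu\sum\xi_j$, and average over the flow using Jensen's inequality. This gives
\be\label{upper}
\lambda\le s+\frac{\theta^2}{2\mu}+\frac{\log\E e^{\mu\xi}}{\mu\,\E\vt}.
\ee
For $\theta\le1$ the choice $\mu=p\theta/2$ yields $\lambda\le s+C\theta$. \qed

\section{Matching Lower Bound in Chaotic Flows}

Part (ii) of Theorem \ref{main} will follow from the next result by monotonicity in $s$.

\begin{theo}\label{lower}
Assume (H1)--(H3). There are $\theta_0,\ell_1>0$, depending only on the law of the block, such that $\lambda\ge c\,\theta$ whenever $\theta\le\theta_0$ and $\ell\le\ell_1$.
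\end{theo}

We first show that every controlled path has many time windows in which a displacement of size $\ell$ is amplified, almost linearly, to a small fixed size $\eta$. Then we construct a control that gains an amount of order $\theta$ in each such window. In this section the letters $t,r,a,b,i,j$ are block indices in $[0,N]$. For a controlled path put
$$
J_j=D\phi_j(X_j;\tW_j),\qquad J_{a,b}=J_{b-1}\cdots J_a,\qquad J_{a,a}=I .
$$
The following lemma is proved in the appendix. In it, $\rho^{30}$ is the typical stretching factor of one block.

\begin{lem}\label{ld}
There are $\rho,B>1$ and $\gamma,\ell_0,k_0>0$ with the following property. Let $\ell\le\ell_0$, $k\ge k_0$, $b\ge0$ and $|e|=|P|=1$. Along the free path, each of these events has probability at most $\frac12e^{-2\gamma k}$:

(a) one of the following bounds fails:
\be\label{tame}
\begin{gathered}
K_j\le\rho^k\ \text{ and }\ |\tW_j|\le k\quad(b\le j<b+k),\qquad K_b\cdots K_{b+k-1}\le B^k,\\
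|J_{i,j}|\le\rho^{31(j-i)+k}\quad(b\le i\le j\le b+k);
\end{gathered}
\ee

(b) $\max_{0\le i<k}|P\cdot J_{b,b+i}\,e|<\rho^{29k}$;

(c) $|J_{b,b+k}^{T}\,e|<\rho^{29k}$.
\end{lem}

Let $m\ge k_0$ be a large integer, and set
$$
L=m^2,\qquad \eta=\rho^{-L},\qquad\theta_0=m^{-2},\qquad \ell_1=\min(\ell_0,\tfrac12\eta B^{-m}).
$$
Assume $\theta\le\theta_0$, $\ell\le\ell_1$ and $N\ge m$. Constants $C$ do not depend on $m$. The letters $M,M_1,M_2$ stand for quantities of the form $e^{Cm}$, so that $M\eta\to0$ as $m\to\infty$. How large $m$ must be will depend only on the law of the block.

The window that starts at $t$ ends at
$$
\tau(t)=\min\big\{r\in[t,N]:\ r=N,\ \text{or }\ \ell|J_{a,r}^TP|\ge\eta\ \text{ for some } a\in[t,r]\big\}.
$$
The function $\tau$ is nondecreasing. An interval $[b,b']\subset[0,N]$ of length $k=b'-b\ge m$ is \emph{bad} if one of the following holds.
\begin{itemize}
\item[(B1)] One of the bounds (\ref{tame}) fails.
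\item[(B2)] For some $a\le b$ we have $\ell|J_{a,b}|\ge\eta\rho^{-29k}$ and $\tau(a)\ge b'$.
\item[(B3)] $|J_{b,r}|<\rho^{29k}|J_{b',r}|$, either for $r=\tau(b')$, or for the first $r\in[b',N]$ with $\ell|J_{b',r}|\ge\eta\rho^{-20k}$, if there is one.
\end{itemize}
Let $\Bad$ be the set of integers covered by bad intervals. A multiple $t$ of $L$ is \emph{regular} if $\tau(t)<N$ and neither $t$ nor $\tau(t)$ belongs to $\Bad$. The next two lemmas hold for every control that depends measurably on the flow.

\begin{lem}\label{fewbad}
$\E\,\#\Bad\le C(e^{-\gamma m}+\theta^2)N$.
\end{lem}

\pf Consider first the free path. By (\ref{iid}) the triples $(J_j,K_j,|W_j|)$ are independent.

The event that (B1) or (B2) holds depends on the triples with $j<b'$. Condition on those with $j<b$. Let $a$ be the largest index $\le b$ with $\ell|J_{a,b}|\ge\eta\rho^{-29k}$, if there is one, and choose unit vectors $e,f$ with $J_{a,b}f=|J_{a,b}|e$. If (B2) holds, it holds for this $a$, because $\tau$ is monotone. For $i<k$ we then have
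$$
\eta>\ell|J_{a,b+i}^TP|\ge\eta\rho^{-29k}|P\cdot J_{b,b+i}\,e| .
$$
By Lemma \ref{ld}(a),(b), the conditional probability that (B1) or (B2) holds is at most $e^{-2\gamma k}$.

The event (B3) depends on the triples with $j\ge b$. Condition on those with $j\ge b'$, which determine both values of $r$. For each value they determine a unit vector $e$ with $|J_{b,r}|\ge|J_{b',r}|\,|J_{b,b'}^Te|$. By Lemma \ref{ld}(c), the conditional probability of (B3) is at most $e^{-2\gamma k}$.

Let $\Lambda$ be the largest total length of a family of intervals with disjoint interiors, each satisfying (B1) or (B2). Conditioning from left to right and summing over all families, we get
$$
\E e^{\gamma\Lambda}\le\Big(1+\sum_{k\ge m}e^{-\gamma k}\Big)^N\le\exp(Ce^{-\gamma m}N).
$$
Conditioning from right to left gives the same bound for the analogous quantity $\Lambda'$ built from (B3).

Now take any control. Both $\Lambda$ and $\Lambda'$ are functionals of the flow and of $\tW$. So Lemma \ref{entropy} and Jensen's inequality give $\E(\Lambda+\Lambda')\le C(e^{-\gamma m}+\theta^2)N$. A finite union of intervals is covered by two subfamilies of disjoint intervals. Hence $\#\Bad\le4(\Lambda+\Lambda')$. \qed

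\begin{lem}\label{many}
The expected number of regular indices is at least $N/(4m^3)-C(\ell,m)$.
\end{lem}

\pf Let $\tau_0<\dots<\tau_q=N$ be the values of $\tau$. For $1\le i\le q$ let $a_i$ be the jump point with $\tau(a_i)=\tau_{i-1}$ and $\tau(a_i+1)=\tau_i$. The index $a$ in the definition of $\tau(a_i)$ must be $a_i$ itself. Since $\ell<\eta$, it follows that
$$
a_i<\tau_{i-1},\qquad \ell|J_{a_i+1,\tau_{i-1}}|\ge\eta/K_{a_i}.
$$
So there are three possibilities for $k=\tau_i-\tau_{i-1}$. Either $k<m$, or $\rho^{m}\le\rho^{29k}<K_{a_i}$, or $[\tau_{i-1},\tau_i]$ is bad by (B2). Similarly $[0,\tau_0]$ is bad by (B2), with $a=0$, unless $\tau_0\le C(\ell,m)$. Adding the lengths,
$$
N\le C(\ell,m)+mq+\#\Bad+C\sum_{a<N}\mathbf 1_{\{K_a>\rho^m\}}\log K_a .
$$
For large $m$, Lemma \ref{fewbad} and (H2) give $\E q\ge N/(2m)-C(\ell,m)$.

At least $q/L$ of the intervals $[t,t+L)$, $t\in L\mathbb Z$, contain a jump point. At their left endpoints $\tau$ takes distinct values less than $N$. All but at most $2\#\Bad$ of these endpoints are therefore regular. Since $\E\,\#\Bad\le Cm^{-4}N$, the lemma follows. \qed

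The next two lemmas are deterministic. The first says that the stretching in a regular window decays geometrically when either end is moved inward.

\begin{lem}\label{window}
Let $t$ be regular and $\tau=\tau(t)$. For $t\le j<\tau$ and $t\le a\le b\le\tau$,
\begin{gather}
K_j\le\rho^{m+\min(j-t,\,\tau-j)},\qquad|\tW_j|\le m+j-t,\qquad K_j\cdots K_{\tau-1}\le B^{m+\tau-j},\label{w1}\\
|J_{a,b}|\le M\rho^{31(b-a)+\tau-a},\label{w2}\\
\ell|J_{a,b}|\le M\eta\,\rho^{-26(\tau-b)-2(a-t)},\label{w3}\\
\ell|J_{t,\tau}^TP|\ge\eta B^{-m}.\label{w4}
\end{gather}
\end{lem}

\pf No interval containing $t$ or $\tau$ is bad. If $\tau-t<m$, then (\ref{tame}) on an interval of length $m$ containing $[t,\tau]$ gives $\ell|J_{a,\tau}|\le\ell B^m<\eta$ for all $a\in[t,\tau]$. This contradicts $\tau<N$. So $\tau-t\ge m$. Now (\ref{w1}) and (\ref{w2}) follow from (\ref{tame}) on the intervals $[t,t+k]$ and $[\tau-k,\tau]$, $m\le k\le\tau-t$.

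If $b\le\tau-m$, then $[b,\tau]$ does not satisfy (B2), while $\tau(a)\ge\tau$. Hence
$$
\ell|J_{a,b}|<\eta\rho^{-29(\tau-b)}.
$$
The case $a=b=\tau-m$ gives $\ell<\eta\rho^{-29m}$. Inside $[\tau-m,\tau]$ all the products $J_{i,j}$ have norm at most $\rho^{32m}$. Therefore, for all $t\le a\le b\le\tau$,
\be\label{right}
\ell|J_{a,b}|\le\eta\rho^{3m}\qquad\text{and}\qquad\ell|J_{a,b}|\le M\eta\rho^{-29(\tau-b)} .
\ee
We claim that
\be\label{left}
\ell|J_{a,b}|<\eta\rho^{-20(a-t)}\qquad\text{if } a\ge t+m .
\ee
Otherwise let $r\le\tau$ be the first $b$ for which this fails. Since $[t,a]$ does not satisfy (B3), we get $\ell|J_{t,r}|\ge\eta\rho^{9(a-t)}$, contrary to (\ref{right}). Thus $\ell|J_{a,b}|\le M\eta\rho^{-20(a-t)}$ for all $a\ge t$. The geometric mean of this bound and the second bound in (\ref{right}), with weights $\frac1{10}$ and $\frac9{10}$, gives (\ref{w3}).

Finally, $\ell|J_{a,\tau}^TP|\ge\eta$ for some $a\ge t$, and $a<t+m$ by (\ref{left}). Since $|J_{t,a}^{-1}|\le B^m$, we obtain (\ref{w4}). \qed

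For noise paths $w=(w_t,\dots,w_{r-1})$ write
$$
\Phi_{t,r}(\cdot\,;w)=\phi_{r-1}(\cdot\,;w_{r-1})\circ\dots\circ\phi_t(\cdot\,;w_t),\qquad
\|w\|_t=\max\Big(1,\ \max_{j}\frac{|w_j|}{1+j-t}\Big),
$$
and let $\beta=\max(4,\log B/(22\log\rho))$. In a regular window the derivative of $\Phi$ hardly depends on the noise.

\begin{lem}\label{linear}
Let $t$ be regular and $t\le r\le\tau=\tau(t)$. For all $|h|\le\ell$ and all $w$,
$$
\ell\,\big|D\Phi_{t,r}(X_t+h;w)-J_{t,r}\big|\le M\eta^2\|w\|_t^\beta .
$$
\end{lem}

\pf Extend $w$ by zero paths up to $\tau$, and put
$$
R=\|w\|_t,\qquad \epsilon_j=R\eta\rho^{-26(\tau-j)},\qquad Y_j=\Phi_{t,j}(X_t+h;w),\qquad \delta_j=Y_j-X_j .
$$
Let $J'_j=D\phi_j(Y_j;w_j)$, with products $J'_{t,j}$. By (\ref{gron}), $\delta_{i+1}=J_i\delta_i+f_i+g_i$, where $|f_i|\le K_i\ell|w_i-\tW_i|$ and $|g_i|\le K_i^3|\delta_i|^2$. Thus
$$
\delta_j=J_{t,j}h+\sum_{t\le i<j}J_{i+1,j}(f_i+g_i),\qquad
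J'_{t,j}=J_{t,j}+\sum_{t\le i<j}J_{i+1,j}(J'_i-J_i)J'_{t,i}.
$$
By (\ref{w1}), $|w_i-\tW_i|\le MR(1+i-t)$ and $K_i\le M\rho^{i-t}$. So (\ref{w3}), including its case $a=b$, provides $M_1$ with
$$
\ell|w_i-\tW_i|\le M_1\epsilon_i,\qquad 2\ell|J_{t,j}|+\sum_{t\le i<j}|J_{i+1,j}||f_i|\le M_1\epsilon_j .
$$
Set $z_j=|\delta_j|+\ell|J'_{t,j}|$. Since $|J_i'-J_i|\le K_i^3(|\delta_i|+M_1\epsilon_i)$, we obtain
$$
z_j\le M_1\epsilon_j+\Sigma_j,\qquad \ell|J'_{t,j}-J_{t,j}|\le\Sigma_j,\qquad
\Sigma_j=\sum_{t\le i<j}|J_{i+1,j}|K_i^3(z_i+M_1\epsilon_i)z_i .
$$
Suppose that $z_i\le2M_1\epsilon_i$ for $t\le i<j$. By (\ref{w1}) and (\ref{w2}),
\be\label{sigma}
\Sigma_j\le MR^2\eta^2\sum_{i<j}\rho^{31(j-i)-48(\tau-i)}\le M_2R^2\eta^2\rho^{-48(\tau-j)},
\ee
where we take $M_2\ge2M_1\ge2$. By induction, both $z_j\le2M_1\epsilon_j$ and (\ref{sigma}) hold for every $j\in[t,\tau]$ with $M_2R\eta\le\rho^{22(\tau-j)}$. If $M_2R\eta\le1$, this proves the lemma.

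Otherwise let $k$ be the least integer with $\rho^{22k}\ge M_2R\eta$. Then $\ell|J'_{t,j}|\le1$ for $t\le j\le\max(t,\tau-k)$. By the last bound in (\ref{w1}),
$$
\ell|J'_{t,r}|\le B^{m+k}\le B^{m+1}(M_2R\eta)^\beta .
$$
Also $\ell|J_{t,r}|\le M\le M(M_2R\eta)^\beta$. Since $\eta^\beta\le\eta^2$, the lemma follows in this case too. \qed

We now construct the control. A \emph{push} $h$ with $|h|\le s/K_t$ can be carried out during block $t$ as follows. Let $Y$ solve (\ref{phi}) from $X_t+h$ with noise $W_t$, and let $X(S_t+\sigma)=Y(\sigma)-(1-\sigma/\vt_t)h$. This path has the adapted control
$$
\alpha=h/\vt_t+v_t(Y,\sigma)-v_t(X,\sigma),\qquad|\alpha|\le K_t|h|\le s,
$$
and it ends at $X_{t+1}=\phi_t(X_t+h;W_t)$.

Let $W'$ be an independent copy of the noise. Define
$$
T_{t,r}(x)=\E_{W'}\big[P\cdot\Phi_{t,r}(x;W')\big],\qquad
\Gamma(t,r)=\max_{|h|\le s/K_t}\big(T_{t,r}(X_t+h)-T_{t,r}(X_t)\big)\ge0 .
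$$
Thus $\Gamma(t,r)$ is the best gain at time $r$ from a push at time $t$. The controller will search for a time $r$ at which this gain is large, and will give up at
$$
\hat\tau(t)=\min\big\{r\in[t+1,N]:\ r=N,\ \text{or }\ \ell|D\Phi_{t,r}(X_t;w)|>\|w\|_t^\beta\ \text{ for some } w\big\}.
$$
Unlike $\tau(t)$, the time $\hat\tau(t)$ does not depend on the future noise.

Put $r_{-L}=0$. For $t=0,L,2L,\dots$ less than $N$, let
\be\label{rule}
r_t=\min\big\{r\ge\max(r_{t-L},t+1):\ \Gamma(t,r)\ge\eta^2\theta\ \text{ or }\ r\ge\hat\tau(t)\big\}.
\ee
Apply the push $h_t$ which attains $\Gamma(t,r_t)$, taking the lexicographically smallest one in case of ties. In all other blocks $h_j=0$. This control is admissible in (\ref{control}).

\begin{lem}\label{add}
For this control, $\E[P\cdot X_N]=\sum_t\E\,\Gamma(t,r_t)$.
\end{lem}

\pf Averaging $T_{j+1,N}(X_{j+1})$ over $W_j$ gives $T_{j,N}(X_j+h_j)$. Also $\E T_{0,N}(0)=0$ by (\ref{mean}). Telescoping,
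$$
\E[P\cdot X_N]=\sum_t\E\big[T_{t,N}(X_t+h_t)-T_{t,N}(X_t)\big].
$$
Let $\mathcal F^t_r$ be generated by the blocks with index less than $r$ and by $W_0,\dots,W_{t-1}$. We claim that $r_t$ is a stopping time for $(\mathcal F^t_r)_r$, and that $X_t$ and $h_t$ are $\mathcal F^t_{r_t}$-measurable. By induction on $t$, the point $X_t$ is known at the stopping time $\max(r_{t-L},t+1)$. From then on, each test in (\ref{rule}) uses only $X_t$ and the blocks with index less than $r$. The same is true of the maximizer in $\Gamma(t,r)$. This proves the claim.

By (\ref{mean}), $\E[T_{t,N}(x)\,|\,\mathcal F^t_r]=T_{t,r}(x)$ for every $x$ and $r\ge t$. On the event $\{r_t=r\}$ we may therefore replace $N$ by $r$ in the term with index $t$. \qed

\begin{lem}\label{gain}
If $t$ is regular for this control, then $\Gamma(t,r_t)\ge\eta^2\theta$.
\end{lem}

\pf Let $\tau=\tau(t)$, so that $t<\tau<N$.

\textbf{Step 1.} \emph{The gain is available at $\tau$.} By (\ref{w1}), $\vt_j\le\log K_j\le C(m+j-t)$. Since $\beta\ge4$,
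$$
\E_{W'}\|W'\|_t^\beta\le1+C\sum_{t\le j<\tau}\vt_j^{\beta/2}(1+j-t)^{-\beta}\le M .
$$
By Lemma \ref{linear}, $\ell|DT_{t,\tau}(x)-J_{t,\tau}^TP|\le M\eta^2$ for $|x-X_t|\le\ell$. Take $h$ in the direction of $J_{t,\tau}^TP$, with $|h|=s\rho^{-m}\le\min(\ell,s/K_t)$. By (\ref{w4}), for large $m$,
$$
\Gamma(t,\tau)\ge\theta\rho^{-m}(\eta B^{-m}-M\eta^2)\ge\eta^2\theta .
$$

\textbf{Step 2.} \emph{The search does not give up before $\tau$.} For $r\le\tau$, Lemma \ref{linear} and (\ref{w3}) give $\ell|D\Phi_{t,r}(X_t;w)|\le M\eta\|w\|_t^\beta\le\|w\|_t^\beta$. Hence $\hat\tau(t)\ge\tau$.

\textbf{Step 3.} \emph{Earlier searches have not passed $\tau$.} Let $t'=t-k\ge0$ with $k\ge L$. The interval $[t',t]$ is not bad. By (\ref{tame}) and (\ref{w1}), the noise $w=(\tW_{t'},\dots,\tW_{\tau-1})$ has $\|w\|_{t'}\le k$. Since (B3) fails, (\ref{w4}) gives, for large $m$,
$$
\ell|D\Phi_{t',\tau}(X_{t'};w)|=\ell|J_{t',\tau}|\ge\rho^{29k}\eta B^{-m}\ge\rho^{28k}B^{-m}>k^\beta .
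$$
So $\hat\tau(t')\le\tau$. By (\ref{rule}), $r_{t-L}\le\max_{t'\le t-L}\hat\tau(t')\le\tau$.

By Step 3 the search (\ref{rule}) starts no later than $\tau$. By Steps 1 and 2 it ends no later than $\tau$, and it ends with $\Gamma(t,r_t)\ge\eta^2\theta$. \qed

\nit{\bf Proof of Theorem \ref{lower}}: Since $\Gamma\ge0$, Lemmas \ref{many}, \ref{add} and \ref{gain} give
$$
a_N\ge\eta^2\theta\Big(\frac N{4m^3}-C(\ell,m)\Big).
$$
Divide by $N$ and use (\ref{subadd}). \qed

\nit{\bf Proof of Theorem \ref{main}(ii)}: If $\ell>\ell_1$, then $\lambda\ge s\ge\ell_1\theta$. If $\ell\le\ell_1$, decrease $s$ to $\min(s,\theta_0\ell)$, which does not increase $\lambda$, and apply Theorem \ref{lower}. In both cases $\lambda\ge c\min(1,\theta)$. Together with $\lambda\ge s$, this is the claim. \qed

\section{Bending Law in Cellular, ABC and Navier--Stokes Flows}

Let $V_0$ be a smooth steady periodic incompressible flow with mean zero. At the jump times of a Poisson process, translate it by independent vectors uniformly distributed in $\T^n$. We call the result the \emph{randomly shifted} flow.

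\begin{theo}\label{shift}
The law (\ref{law}) holds for the randomly shifted flow if the matrices $DV_0(x)$ have no common invariant subspace other than $\{0\}$ and $\R^n$. This is the case for the cellular flow $\nabla^\perp(\sin2\pi x_1\sin2\pi x_2)$, and for every ABC flow with three nonzero coefficients.
\end{theo}

\pf (H1) is clear. (H2) holds because $K\le e^{C\vt}+C+1/\vt$ and $\vt$ is exponentially distributed. A subspace violating (H3) is invariant under the derivative of the flow of $V_0$ at almost every time, hence at every time. So it is invariant under every $DV_0(x)$.

At the center of a cell, $DV_0$ is a nonzero multiple of the rotation by $\pi/2$, which has no invariant line. For an ABC flow, $DV_0$ has zero diagonal and its six other entries are linearly independent functions. So the span of the matrices $DV_0(x)$ contains every $e_i\otimes e_j$ with $i\ne j$. \qed

Next consider the kicked Navier--Stokes equations \cite{KS} on $\T^2$,
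\be\label{NS}
V_t+V\cdot DV+D\pi=\nu\Delta V+\sum_{i\ge1}\zeta_i(x)\,\delta(t-i),\qquad\mathrm{div}\,V=0 .
\ee
All fields are divergence free with mean zero. The kicks $\zeta_i$ are independent centered Gaussian fields. Their covariance $Q$ is a positive multiple of $(-\Delta)^{-q}$, where $q\ge6$ is an integer, so that $\zeta_i\in H^4$. The velocity is now correlated over all times, but it has a hidden renewal structure.

\begin{theo}\label{ns}
For every $\nu>0$ and every initial velocity in $H^4$, the conclusions of Theorem \ref{main} hold for the solution of (\ref{NS}). The constants depend only on $\nu$ and $Q$.
\end{theo}

\pf Write $\|\cdot\|_k$ for the $H^k$ norm $\|(-\Delta)^{k/2}\cdot\|_{L^2}$, and $\mathcal S_t$ for the unforced solution operator. We use its continuity on $H^4$ and the standard estimates \cite[Chapter 2]{KS}
\be\label{nsest}
\begin{gathered}
\|\mathcal S_1U\|_1\le e^{-c}\|U\|_1,\qquad\int_0^1\|\mathcal S_tU\|_2^2\,dt\le C\|U\|_1^2,\\
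\|\mathcal S_1U\|_{2q}\le C(1+\|U\|_1)^C,\qquad\sup_{t\le1}\|\mathcal S_tU\|_4\le C(1+\|U\|_4)^C .
\end{gathered}
\ee
The velocities just after the kicks form the Markov chain $U_{i+1}=\mathcal S_1U_i+\zeta_{i+1}$.

\textbf{Step 1.} \emph{Renewal.} Let $\mu_0$ be the law of a kick, and $y=\mathcal S_1U$. By the Cameron--Martin formula, the transition law from $U$ has the $\mu_0$-density
$$
\exp\big(\langle Q^{-1}y,z\rangle-\tfrac12\langle Q^{-1}y,y\rangle\big)\ge\exp\big(-C\|y\|_{2q}^2\big)\exp\big(-\|z\|_0^2\big).
$$
So it dominates $\omega(U)\mu$, where $\mu$ is the probability measure proportional to $e^{-\|z\|_0^2}\mu_0(dz)$ and $\omega(U)=c\exp(-C\|\mathcal S_1U\|_{2q}^2)<1$.

We use Nummelin's splitting \cite{Nu}. With probability $\omega(U_i)$, draw $U_{i+1}$ from $\mu$ and start a new block. Otherwise draw it from the normalized remainder of the transition law. The law of the chain is unchanged, and the blocks are independent. All but the first have the law of a block started from $\mu$. The construction commutes with translations, so (H1) holds. The first block is finite by the argument of Step 2. By comparison it changes $u$ by a bounded amount, and we may assume that $U_0$ has law $\mu$.

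\textbf{Step 2.} \emph{Moments.} Put $y_i=\|U_i\|_1$, $y_{-1}=0$, $z_0=\|U_0\|_4$, and $z_i=\|\zeta_i\|_4$ for $i\ge1$. By Fernique's theorem, for a suitable $C_1$ the event $\Omega_k=\{\sum_{i<k}z_i^2\le C_1k\}$ has probability at least $1-Ce^{-k}$.

Since $y_i\le e^{-c}y_{i-1}+z_i$, on $\Omega_k$ we have $\sum_{i<k}y_i^2\le Ck$. Then $\omega(U_i)\ge c$ for at least half of the indices $i<k$. The process $\mathbf 1_{\{\vt>k\}}\prod_{i<k}(1-\omega(U_i))^{-1}$ is a martingale of mean one, so $\Prob(\Omega_k\cap\{\vt>k\})\le e^{-ck}$.

By (\ref{nsest}), $\|V\|_{C^2}\le C\|V\|_4\le C(1+y_{i-1}+z_i)^C$ on $[i,i+1)$. The interpolation $\|V\|_{C^1}\le C_\epsilon\|V\|_2^{1-\epsilon}\|V\|_4^\epsilon$, with $\epsilon$ small, then gives
$$
\int_i^{i+1}\|V\|_{C^1}\,dt\le C(1+y_{i-1}+z_i)^2 .
$$
Hence $\log K\le Ck$ on $\Omega_k\cap\{\vt\le k\}$. So $\log K$ has an exponential tail, which is (H2).

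\textbf{Step 3.} \emph{Irreducibility.} The measure $\mu$ has full support in $H^4$, and $\omega>0$. So with positive probability $\vt=1$ and $U_0$ is arbitrarily close to $(\sin2\pi x_2,0)$. The same holds for $(0,\sin2\pi x_1)$. These two fields evolve as decaying shear flows. Thus the support of the law of $D\phi(0)$ contains an upper and a lower triangular unipotent matrix, both different from $I$. They have no common invariant line, and (H3) follows. \qed

\begin{rmk}
The flow $AV(x,At)$ solves the kicked equations with viscosity $A\nu$, so it has the same Reynolds number as $V$. Equivalently, one may keep the flow fixed and vary $s_l$ and $d$.
\end{rmk}

\section{Square Root Law in Shear Flows}

Let $n=2$, $P=e_1$ and $V=(f(x_2,t),0)$, so that (H3) fails. Assume (H1), that $\vt=1$, and that $K$ is bounded. Assume also that $\int_0^1f(\cdot,t)\,dt\not\equiv0$ with positive probability. Bending caused by time dependence in shear flows was studied in \cite{De,CCV,NX}. Here the range of linear growth is absent, however small $d$ is.

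\begin{theo}\label{shear}
For all $A,d,s_l>0$,
$$
c\,s_l\Big(1+\sqrt{\frac A{d+s_l}}\Big)\le\bar H\le C\,s_l\Big(1+\sqrt{\frac A{d+s_l}}\Big).
$$
\end{theo}

\pf We must show that $\lambda\asymp s+s/\sqrt{\kappa+s}$. With $y=x_2$, compare the solutions of
$$
u_t-\kappa u_{yy}=s\sqrt{1+u_y^2}+f,\qquad z_t-\kappa z_{yy}=f,
$$
both with zero initial data. The function $z(\cdot,t)$ is a sum of independent centered contributions of the blocks, each bounded in $C^2$. So $\E\|z(t)\|_{H^2}^2\le C(1+t)$. The difference $g=u_y-z_y$ solves
$$
g_t-\kappa g_{yy}-(bg)_y=s\Big(\sqrt{1+z_y^2}\Big)_y
$$
for some $|b|\le s$. The homogeneous equation does not increase the $L^1$ norm. Hence
\be\label{diff}
\E\|u_y(t)-z_y(t)\|_{L^1}\le s\int_0^t\E\|z_{yy}\|_{L^1}\le Cst\sqrt{1+t}.
\ee
Moreover,
\be\label{area}
a_N=\E\int_{\T}u(y,N)\,dy=s\int_0^N\E\int_{\T}\sqrt{1+u_y^2}\,dy\,dt .
\ee

\emph{Upper bound.} Theorem \ref{main}(i) suffices if $\kappa\ge s$ or $s\ge1$. Otherwise take $N=\lceil1/s\rceil$. Then $\E\|u_y(t)\|_{L^1}\le C\sqrt N$ for $t\le N$, and
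$$
\E\max u(\cdot,N)\le a_N+\E\|u_y(N)\|_{L^1}\le C\sqrt N .
$$
By (\ref{subadd}), $\lambda\le C\sqrt s$.

\emph{Lower bound.} Choose a Fourier mode $k\ne0$ with $\E|\int_0^1\hat f(k,t)\,dt|^2>0$. Let $\epsilon>0$ be small and $N=\lfloor\epsilon/(\kappa+s)\rfloor$. If $N<2$, the bound $\lambda\ge s$ suffices. Otherwise let $1\le t\le N$. Since $\kappa t\le\epsilon$, each complete block contributes variance at least $c$ to $\hat z(k,t)$. Thus $\E|\hat z|^2\ge ct$ and $\E|\hat z|^4\le Ct^2$. H\"older's inequality gives $\E\|z_y(t)\|_{L^1}\ge c\sqrt t$, with $c$ independent of $\epsilon$. By (\ref{diff}) the same holds for $u_y$ once $\epsilon$ is small. By (\ref{subadd}) and (\ref{area}), $\lambda\ge a_N/N\ge cs\sqrt N$. \qed

\section{Conclusions}

In chaotic renewing flows the viscous G-equation obeys both of Damk\"ohler's laws, and passes from one to the other at Karlovitz number of order one. Diffusion alone bends the flame speed, without quenching or heat loss, and it does not make the speed saturate. For $d\ll s_l\ll A$, renewal reverses the ordering found in \cite{LXY}: the cellular flow now burns much faster than the shear flow.

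The constants in (\ref{law}) depend on the smoothness of the flow, so the theorem does not describe the limit of infinite Reynolds number. We also leave open whether $\bar H/A$ converges to a function of $\Ka$ as $A/d\to\infty$.

\section{Appendix: Proof of Lemma \ref{ld}}

By (\ref{iid}), the matrices $J_j\in SL_n(\R)$ along the free path are independent and identically distributed, and we may take $b=0$. For estimates on their law we may realize them as $D\phi_j(0;W_j)$. They then converge almost surely to $D\phi_j(0)$ as $\ell\to0$, and $|J_j^{\pm1}|\le K_j$ for all $\ell$.

We use Furstenberg's theorem in the following form \cite{Fu}, \cite[Part A, Chapter III]{BL}. Consider independent identically distributed matrices in $SL_n(\R)$ with $\E\log|J_0|<\infty$. Suppose that the closed group generated by the support of their law is noncompact and leaves invariant no finite union of proper nonzero subspaces. Then there is $\chi>0$ such that $k^{-1}\E\log|J_{0,k}|\to\chi$, and $k^{-1}\E\log|J_{0,k}e|\to\chi$ uniformly in $|e|=1$.

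\textbf{Step 1.} \emph{The theorem applies when $\ell=0$.} By (H1) and continuity, almost surely $D\phi(x)$ lies in the support for all $x$. Since $\phi(x)-x$ is periodic,
\be\label{avg}
\int_{\T^n}D\phi(x)\,dx=I .
\ee
Suppose that the group permutes finitely many proper nonzero subspaces $F_1,\dots,F_k$. As $\T^n$ is connected, $D\phi(x)F_1=F_i$ with $i$ independent of $x$. By (\ref{avg}), $F_1\subset F_i$, so $F_i=F_1$. This contradicts (H3).

If the group were compact, it would preserve a Euclidean norm. Then (\ref{avg}) and strict convexity would force $D\phi\equiv I$, again contradicting (H3). Taking orthogonal complements, we see that the theorem also applies to the transposes, with the same $\chi$.

\textbf{Step 2.} \emph{Moments.} Let $\rho=e^{\chi/30}$. Choose $k_1$ so that, for $\ell=0$ and all $|e|=1$, the means of $\log|J_{0,k_1}|$, $\log|J_{0,k_1}e|$ and $\log|J_{0,k_1}^Te|$ lie between $29.9\,k_1\log\rho$ and $30.1\,k_1\log\rho$. By dominated convergence, this remains true with $29.8$ and $30.2$ for small $\ell$. These logarithms are bounded in absolute value by $\sum_{j<k_1}\log K_j$, which has an exponential moment. Taylor expansion in a small exponent $q>0$, followed by iteration, gives for all $k$
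\be\label{mom}
\E|J_{0,k}|^q\le C\rho^{31qk},\qquad \E|J_{0,k}e|^{-q}+\E|J_{0,k}^Te|^{-q}\le C\rho^{-29.5qk}.
\ee
The variable $|W_j|$ has an exponential moment because $\vt_j\le\log K_j$. Choose $B$ with $B^p>\E K^p$. Markov's inequality and a union bound show that (a) and (c) have probability at most $Ce^{-ck}$.

\textbf{Step 3.} \emph{Alignment with $P$.} Let
$$
Z_k(e,P)=\max_{0\le i\le k}\frac{|P\cdot J_{0,i}e|}{|J_{0,i}e|}\in[0,1].
$$
For $\ell=0$, the vector $e$ and its images under all products of matrices in the support span an invariant subspace. By (H3) it is $\R^n$. So for each pair of unit vectors $(e,P)$ we have $\E Z_k>0$ for some $k$. The mean $\E Z_k$ increases with $k$ and is continuous in $(e,P,\ell)$. By compactness there are $k_2$ and $\delta>0$ such that $\Prob(Z_{k_2}\ge\delta)\ge\delta$ for all $(e,P)$ and all small $\ell$.

Apply this on consecutive intervals of length $k_2$, and use (\ref{mom}). Outside an event of probability $Ce^{-ck}$, two things hold:
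\begin{itemize}
\item some $i\in[0.99k,k)$ has $|P\cdot J_{0,i}e|\ge\delta|J_{0,i}e|$;
\item every $i\in[0.99k,k)$ has $|J_{0,i}e|\ge\rho^{29.1k}$.
\end{itemize}
For large $k$ these exclude (b). The lemma follows with $\gamma$ small and $k_0$ large. \qed

\end{document}
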